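\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{THM}{Theorem}

\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\baselineskip=18pt
\begin{center}
\textbf{\Large A Tannakian Characterization of\\[2mm] Quantum Generalized Kac--Moody Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}
\begin{center}
\textbf{Abstract}
\end{center}
We consider unitary braided tensor categories whose simple objects have Cartan products without zero divisors, and whose braiding detects the order on weights. We prove that every such category is a category of integrable highest weight modules over a quantum generalized Kac--Moody algebra. We assume neither duals, nor a fiber functor, nor any particular fusion rules: the simple roots and the Borcherds--Cartan matrix are constructed from the category. Without unitarity, the same method shows that the category of integrable modules is determined by its fusion rules and a quadratic form, and that a non-symmetrizable algebra has no braided quantization. It also gives the Drinfeld--Kohno equivalence for symmetrizable Kac--Moody algebras at all irrational levels.
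\end{quote}

\section{Introduction}
Generalized Kac--Moody algebras owe much of their importance to a recognition theorem of Borcherds ([\textbf{Bo}]). Roughly, a graded Lie algebra with an almost positive definite contravariant form is one of them, although no generators and no Cartan matrix are given in advance. Their quantized enveloping algebras have a well developed representation theory. The category $\mathcal{O}_{\mathrm{int}}$ is semisimple, and its objects have crystal and global bases ([\textbf{JKK}]). Joseph and Lamprou ([\textbf{JL}]) built a path model, and Ishii ([\textbf{I1}, \textbf{I2}]) obtained a tensor product rule and Demazure character formulas. All of this starts from a Borcherds--Cartan matrix. One would like to have a recognition theorem on the side of representations as well: which tensor categories are governed by this theory?

The known reconstruction theorems do not answer this question. Those of Deligne ([\textbf{De}]) and Doplicher--Roberts ([\textbf{DR}]) concern symmetric categories with duals, and $\mathcal{O}_{\mathrm{int}}$ has no duals outside finite type. Those of Kazhdan--Wenzl ([\textbf{KW}]), Tuba--Wenzl ([\textbf{TW}]) and Martirosyan--Wenzl ([\textbf{MW}]) also use duals, and they prescribe the fusion rules of a classical group or of $G_2$. Sevenhant and Van den Bergh ([\textbf{SV}]) recognized Hall algebras as quantum generalized Kac--Moody algebras, but there the Hopf algebra and its positive form are given. In our situation both have to be found.

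We now describe the setting. Fix a lattice $P$ of finite rank, a submonoid $P^+$ generating $P$, and an additive map $\hgt :P\to\mathbb{R}$. Let $\C$ be a semisimple braided monoidal category over $\mathbb{C}$ with simple objects $V_\lambda$, $\lambda\in P^+$ (see \S 2.2). Write $N_\beta(\lambda,\mu)$ for the multiplicity of $V_{\lambda+\mu-\beta}$ in $V_\lambda\otimes V_\mu$, and put $N_\beta:=\sup_{\lambda,\mu}N_\beta(\lambda,\mu)$. We call $\C$ a \textit{Cartan category} if
\begin{itemize}
\item[(C1)] $N_0(\lambda,\mu)=1$ for all $\lambda,\mu$, and $N_\beta=0$ if $\beta\neq0$ and $\hgt\beta\le0$;
\item[(C2)] $\sum_{\hgt\beta\le t}N_\beta<\infty$ for every $t\in\mathbb{R}$.
\end{itemize}
Thus $V_\lambda\otimes V_\mu$ is the sum of the \textit{Cartan component} $V_{\lambda+\mu}$ and lower terms, whose multiplicities stay bounded at each depth. We say that $\C$ \textit{has no zero divisors} if, for every nonzero $v:V_\nu\to V_\lambda\otimes V_\mu$ and every $\xi\in P^+$, the composite
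$$V_{\xi+\nu}\hookrightarrow V_\xi\otimes V_\nu\xrightarrow{1\otimes v}V_\xi\otimes V_\lambda\otimes V_\mu\twoheadrightarrow V_{\xi+\lambda}\otimes V_\mu$$
is nonzero. For a semisimple group $G$, this follows from the fact that $\mathbb{C}[G/U]$ is a domain.

The braiding $c$ acts on the Cartan component of $V_\lambda\otimes V_\lambda$ by a scalar $\mathsf{q}(\lambda)$, and $\mathsf{q}$ is a quadratic form (Lemma \ref{norm}). We call $\C$ \textit{unitary} if it has a positive $*$-structure for which $c_{X,Y}^*=c_{Y,X}$, and if $\mathsf{q}$ takes positive values. In this case we fix $q>1$ and write $\mathsf{q}(\lambda)=q^{(\lambda,\lambda)}$, with a real symmetric bilinear form on $P$. Our main result is the following.

\begin{THM}\label{thm1}
Let $\C$ be a unitary Cartan category such that $\hgt=(\zeta,\,\cdot\,)$ for some $\zeta\in P^+$. Then there is a generalized Kac--Moody algebra $\mathfrak{g}$, with simple roots in $P$, for which all elements of $P^+$ are dominant integral. There is also a faithful unitary braided monoidal functor $F$ from $\C$ to direct sums of irreducible integrable highest weight $U_q(\mathfrak{g})$-modules, with the following properties.
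\begin{itemize}
\item[(1)] We have $F(V_\lambda)=V(\lambda)\oplus X_\lambda$. For given $\lambda$ and $t$, and for $n\gg0$, all weights of $X_{\lambda+n\zeta}$ have height less than $\hgt(\lambda+n\zeta)-t$.
\item[(2)] All $X_\lambda$ vanish if and only if $\C$ has no zero divisors. In this case $F$ is a braided equivalence of $\C$ with the category $\mathcal{O}_q(P^+)$ of direct sums of the modules $V(\lambda)$, $\lambda\in P^+$.
\end{itemize}
\end{THM}

The algebra $\mathfrak{g}$ may have infinitely many imaginary simple roots, with multiplicities. In case (2), the fusion rules of $\C$ are a consequence of the axioms. For example, if the form is even and $q$ is transcendental, then they are given by Ishii's path rule (Corollary \ref{crystal}). The hypothesis on $\zeta$ says that the braiding detects the order on weights. It excludes symmetric categories, such as that of unitary Verma modules over the Virasoro algebra, and Theorem \ref{thm1} makes no claim about them.

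The remaining results need neither unitarity nor any assumption on zero divisors. They concern a Borcherds--Cartan datum as in [\textbf{JKK}], with finite index set $I$, simple roots $\alpha_i$, simple coroots $h_i$, and dominant weights $P^+$. The first is a converse to the tensor product rule [\textbf{I2}, Theorem 1].

\begin{THM}\label{thm2}
Let $\mathfrak{g}$ be symmetrizable, with symmetrizer $(d_i)$. Let $q\in\mathbb{C}^\times$ be transcendental; if $\mathfrak{g}$ has no imaginary simple roots, it suffices that $q$ is not a root of unity. Let $\C$ be a Cartan category with the tensor product multiplicities of $\mathfrak{g}$. Suppose that $\mathsf{q}(\lambda)=\sigma(\lambda,\lambda)$ for a symmetric bicharacter $\sigma$ of $P$ with $\sigma(\lambda,\alpha_i)=q^{d_i\lambda(h_i)}$. Then $\C$ is braided equivalent to $\mathcal{O}_q(P^+)$.
\end{THM}

Quantum groups have been defined only for symmetrizable matrices. The next theorem shows that this is unavoidable, even if one asks only for a braided category. Put $Q^+=\sum_i\mathbb{Z}_{\ge0}\alpha_i$, and consider the condition
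\begin{itemize}
\item[(C3)] $N_\beta=0$ for $\beta\notin Q^+$, and $N_{\alpha_i}(\lambda,\mu)$ equals $1$ if $\lambda(h_i)\mu(h_i)>0$ and $0$ otherwise.
\end{itemize}
It holds in Theorem \ref{thm2}, and also for the multiplicities given by Littelmann's rule ([\textbf{Li}]) for an arbitrary generalized Cartan matrix.

\begin{THM}\label{thm3}
Suppose that the Borcherds--Cartan matrix is indecomposable and not symmetrizable. Then, in every Cartan category satisfying $(\mathrm{C3})$, the double braiding is a scalar on each $V_\lambda\otimes V_\mu$.
\end{THM}

Finally, Theorem \ref{thm2} applies to the Knizhnik--Zamolodchikov equations. The following result is known in finite type ([\textbf{Dr}, \textbf{KL}]), and in Kac--Moody type for a formal parameter ([\textbf{EK}]).

\begin{THM}\label{thm4}
Let $\mathfrak{g}$ be a symmetrizable Kac--Moody algebra and $\hbar\in\mathbb{C}\setminus\mathbb{Q}$. The Drinfeld category of integrable highest weight $\mathfrak{g}$-modules with parameter $\hbar$ is braided equivalent to $\mathcal{O}_q(P^+)$, where $q=e^{\pi\sqrt{-1}\hbar}$.
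\end{THM}

The proofs rest on a fiber functor, which we define as the direct limit of the spaces $\Hom(V_{\lambda+\gamma},V_\lambda\otimes X)$ as $\lambda\to\infty$. For modules over a quantum group, these spaces are those of the fusion operators of Etingof--Varchenko ([\textbf{EV}]), and limits over Cartan components were used by Neshveyev--Tuset ([\textbf{NT}]). We show that the limit is a fiber functor for every Cartan category, and that it makes the braiding triangular. The matrix entries of the braiding then form two dual algebras, as in [\textbf{FRT}]. The key step for Theorem \ref{thm1} is the unitarity of the fiber functor. We deduce it from an abstract form of the equation of Arnaudon--Buffenoir--Ragoucy--Roche ([\textbf{ABRR}]). The passage from positivity to simple roots then follows the ideas of [\textbf{Bo}] and [\textbf{SV}].

Section 2 fixes conventions and normalizes the Cartan components. In Section 3, we construct the fiber functor and the two algebras acting on it. Section 4 treats unitary categories and produces the simple roots. The four theorems are proved in Section 5.

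\section{Preliminaries}
\subsection{Quantum generalized Kac--Moody algebras}
Let $(\ ,\ )$ be a real symmetric bilinear form on $P$. Let $(\alpha_i)_{i\in I}$ be a family in $P$, with repetitions allowed. We assume that the $\alpha_i$ have positive height, and that only finitely many lie below any given height. They are the \textit{simple roots of a generalized Kac--Moody algebra} $\mathfrak{g}$ if $(\alpha_i,\alpha_j)\le0$ for $i\ne j$, and if $2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)\in\mathbb{Z}$ whenever $(\alpha_i,\alpha_i)>0$. A weight $\lambda$ is \textit{dominant integral} if $(\lambda,\alpha_i)\ge0$ for all $i$, and $2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)\in\mathbb{Z}$ whenever $(\alpha_i,\alpha_i)>0$.

Put $\sigma(\lambda,\mu)=q^{(\lambda,\mu)}$; in Theorem \ref{thm2}, take instead the given $\sigma$. On a $P$-graded space $X$, let $K_\beta$ act on $X_\gamma$ by $\sigma(\beta,\gamma)$. We consider graded spaces with operators $e_i,f_i$ of degrees $\alpha_i,-\alpha_i$ such that
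\begin{equation}\label{rel}
[e_i,f_j]=\delta_{ij}(K_{\alpha_i}-K_{\alpha_i}^{-1}).
\end{equation}
Tensor products are defined by
\begin{equation}\label{cop}
\Delta(e_i)=e_i\otimes1+K_{\alpha_i}^{-1}\otimes e_i,\qquad \Delta(f_i)=f_i\otimes K_{\alpha_i}+1\otimes f_i.
\end{equation}
There is a unique irreducible highest weight object $V(\lambda)$ of highest weight $\lambda$. The quantum Serre relations hold in it automatically. Hence, after rescaling the $e_i$, it is the irreducible highest weight $U_q(\mathfrak{g})$-module. The coproduct (\ref{cop}) is opposite to that of [\textbf{JKK}].

The free algebras on the $e_i$ and on the $f_i$ carry the Drinfeld pairing, normalized by $\langle e_i,f_j\rangle=\delta_{ij}$. The usual $R$-matrix is given by formula (\ref{R}) below, with dual bases of these algebras modulo the radicals of the pairing. We denote by $\mathcal{O}_q(P^+)$ the category of direct sums of the $V(\lambda)$, $\lambda\in P^+$, with finitely many summands above each height, together with this tensor product and braiding.

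For Theorem \ref{thm2} we use one external fact. Under the hypotheses of that theorem on $q$, each $V(\lambda)$, $\lambda\in P^+$, has the same character as the irreducible $\mathfrak{g}$-module of highest weight $\lambda$. This is proved in [\textbf{Kan}] for transcendental $q$, and in [\textbf{T}] for Kac--Moody algebras and $q$ not a root of unity.

\subsection{Cartan categories}
Semisimplicity of $\C$ means the following. The $V_\lambda$ are pairwise non-isomorphic, $\mathrm{End}(V_\lambda)=\mathbb{C}$, and $V_0$ is the unit. The objects are the direct sums $\bigoplus V_\lambda^{\oplus m_\lambda}$ with $\sum_{\hgt\lambda\ge t}m_\lambda<\infty$ for all $t$. A morphism is an arbitrary family of matrices, one for each $\lambda$, and the tensor product distributes over these sums.

A positive $*$-structure is a conjugate-linear contravariant involution on morphisms that commutes with $\otimes$, makes the associators unitary, and satisfies $v^*v>0$ for every nonzero $v:V_\lambda\to X$. Morphisms need not be bounded.

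We may assume that $\C$ is strict, and we write $XY$ for $X\otimes Y$. We put $c^2=c_{Y,X}c_{X,Y}$. The phrase ``for all large $\lambda$'' means ``for all $\lambda$ in some set $\lambda_0+P^+$''. Let $\iota=\iota_{\lambda,\mu}:V_{\lambda+\mu}\to V_\lambda V_\mu$ be an embedding, and $\pi=\pi_{\lambda,\mu}$ the projection with $\pi\iota=1$. We take $\iota=1$ if $\lambda=0$ or $\mu=0$.

\begin{lem}\label{norm}
There is a symmetric bicharacter $\sigma$ of $P$ with $\sigma(\lambda,\lambda)=\mathsf{q}(\lambda)$ on $P^+$. For every such $\sigma$, the embeddings can be chosen so that
$$(\iota\otimes1)\iota=(1\otimes\iota)\iota,\qquad c\,\iota_{\lambda,\mu}=\sigma(\lambda,\mu)\,\iota_{\mu,\lambda}.$$
If $\C$ is unitary, we can take $\sigma$ positive and all $\iota$ isometric.
\end{lem}
\textbf{Proof.} Let $\mathbb{T}=\mathbb{C}^\times$. In the unitary case, start with isometries and let $\mathbb{T}=U(1)$. By (C1), the two embeddings of $V_{\lambda+\mu+\kappa}$ in $V_\lambda V_\mu V_\kappa$ differ by a scalar $\omega(\lambda,\mu,\kappa)$, and $\omega$ is a $3$-cocycle. We have
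$$H^3(P^+,\mathbb{T})=H^3(P,\mathbb{T})=\Hom(\textstyle\bigwedge^3P,\mathbb{T})$$
by [\textbf{CE}, Chapter X, \S 4], and the class of $\omega$ is given by its antisymmetrization. The hexagon axiom shows that $\omega(\lambda,\mu,\kappa)\omega(\mu,\lambda,\kappa)^{-1}\omega(\mu,\kappa,\lambda)$ is symmetric in $\mu$ and $\kappa$. So the antisymmetrization is trivial, and we can rescale the embeddings to make $\omega=1$.

Now $c\iota_{\lambda,\mu}=\sigma_0(\lambda,\mu)\iota_{\mu,\lambda}$, where $\sigma_0$ is a bicharacter by the hexagon axioms. As $P$ is free, there is a symmetric bicharacter $\sigma$ with the same diagonal. For any such $\sigma$, the quotient $\sigma/\sigma_0$ is alternating, hence of the form $\varepsilon(\lambda,\mu)/\varepsilon(\mu,\lambda)$ for a bicharacter $\varepsilon$. Rescale the embeddings by $\varepsilon$. In the unitary case $\overline{\sigma_0(\lambda,\mu)}=\sigma_0(\mu,\lambda)$, so we can take $\sigma=|\sigma_0|$ and $|\varepsilon|=1$. \qed

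\vspace{2mm}
From now on we use such a choice. The maps $\pi$ are then associative, and $c^2$ acts on the Cartan component of $V_\lambda V_\mu$ by $\sigma(\lambda,\mu)^2$.

\section{The fiber functor}
In this section, $\C$ is an arbitrary Cartan category.

\subsection{Construction}
For an object $X$ and $\lambda,\lambda+\gamma\in P^+$, set
$$F_\lambda(X)_\gamma:=\Hom(V_{\lambda+\gamma},V_\lambda X).$$
For $\xi\in P^+$, define
$$T_\xi:F_\lambda(X)_\gamma\to F_{\xi+\lambda}(X)_\gamma,\qquad T_\xi x:=(\pi\otimes1)(1\otimes x)\iota.$$
We have $T_\xi T_\eta=T_{\xi+\eta}$. Let $F(X)_\gamma$ be the direct limit over $\lambda$, write $[x]$ for the class of $x$, and put $F(X)=\bigoplus_\gamma F(X)_\gamma$. The functor $F$ commutes with direct sums, and
\begin{equation}\label{bound}
\dim F(V_\mu)_{\mu-\beta}\le\sup_\lambda N_\beta(\lambda,\mu)\le N_\beta .
\end{equation}
The space $F(V_\mu)_\mu$ is spanned by the nonzero vector $u_\mu:=[\mathrm{id}_{V_\mu}]$, and all other weights of $F(V_\mu)$ have smaller height. In particular, $F$ is faithful.

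For $x\in F_\lambda(X)_\gamma$ and $\mu\in P^+$, put
$$x^\mu:=\sigma(\gamma,\mu)^{-1}(\pi\otimes1)(1\otimes c_{X,V_\mu})(x\otimes1):\ V_{\lambda+\gamma}V_\mu\to V_{\lambda+\mu}X.$$
\begin{lem}\label{mate}
We have $x^\mu\iota=T_\mu x$.
\end{lem}
\textbf{Proof.} Since $\pi_{\lambda,\mu}=\sigma(\lambda,\mu)^{-1}\pi_{\mu,\lambda}c$, the hexagon axiom gives
$$x^\mu=\sigma(\lambda+\gamma,\mu)^{-1}(\pi\otimes1)\,c_{V_\lambda X,V_\mu}(x\otimes1).$$
Now use the naturality of $c$ and Lemma \ref{norm}. \qed

\vspace{2mm}
We need two products. For $x\in F_\lambda(X)_\gamma$ and $y\in F_\mu(Y)_\delta$, set
$$x\cdot y:=(x^\mu\otimes1)(1\otimes y)\iota\in F_{\lambda+\mu}(XY)_{\gamma+\delta}.$$
If $\mu=\lambda+\gamma$, set also
$$x\circ y:=(x\otimes1)y\in F_\lambda(XY)_{\gamma+\delta}.$$
By semisimplicity, the second product gives an isomorphism
\begin{equation}\label{dec}
F_\lambda(XY)_\epsilon\cong\bigoplus_\gamma F_\lambda(X)_\gamma\otimes F_{\lambda+\gamma}(Y)_{\epsilon-\gamma}.
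\end{equation}
By (C2), the weights $\gamma$ that contribute lie in a finite set independent of $\lambda$.

\begin{prop}\label{fiber}
The product $x\cdot y$ induces isomorphisms $F(X)\otimes F(Y)\cong F(XY)$, which make $F$ a monoidal functor to $P$-graded vector spaces. Under this identification,
\begin{equation}\label{tri}
[x\circ y]\in[x]\otimes[y]+\sum_{\hgt\gamma'<\hgt\gamma}F(X)_{\gamma'}\otimes F(Y)\qquad\text{for } x\in F_\lambda(X)_\gamma.
\end{equation}
\end{prop}
\textbf{Proof.} Associativity of $\iota$ and $\pi$ gives $(T_\xi x)\cdot y=T_\xi(x\cdot y)$. The hexagon axiom for $c_{X,V_\xi V_\mu}$ gives $x\cdot T_\xi y=(x^\xi\iota)\cdot y$, which equals $(T_\xi x)\cdot y$ by Lemma \ref{mate}. So the product descends to the limit. It is natural and unital. It is also associative. Indeed, for $z\in F_\kappa(Z)$, both bracketings of $x\cdot y\cdot z$ move $V_\mu$ to the left across $X$ and $V_\kappa$ across $XY$, and both carry the scalar $\sigma(\gamma,\mu+\kappa)^{-1}\sigma(\delta,\kappa)^{-1}$.

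Filter (\ref{dec}) by $\hgt\gamma$, and write $\equiv$ for equality modulo summands of smaller height. The morphism $T_\xi(x\circ y)$ factors through $V_\xi V_{\lambda+\gamma}Y$. Decompose $V_\xi V_{\lambda+\gamma}$ into simple objects. By (C1), only its Cartan component contributes at the height of $\gamma$, so
$$T_\xi(x\circ y)\equiv T_\xi x\circ T_\xi y.$$
Hence the filtration passes to $F(XY)$. As direct limits are exact, the associated graded space is $F(X)\otimes F(Y)$.

In the same way, decomposing $V_{\lambda+\gamma}V_\mu$ and using Lemma \ref{mate}, we get
$$x\cdot y\equiv T_\mu x\circ T_{\lambda+\gamma}y .$$
Thus the map $F(X)\otimes F(Y)\to F(XY)$ is filtered and induces the identity on the associated graded spaces. The filtration is finite in each weight, so both assertions follow. \qed

\subsection{Triangularity of the braiding}
We now identify each object $X$ with the graded space $F(X)$, and each morphism with the corresponding linear map. Let $u_\lambda^*$ be the homogeneous linear form on $V_\lambda$ with $u_\lambda^*(u_\lambda)=1$. For $z\in V_\lambda\otimes X$, put $\tp(z):=(u_\lambda^*\otimes1)z\in X$.

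\begin{lem}\label{top}
\begin{itemize}
\item[(a)] For $v\in F_\lambda(X)_\gamma$ we have $\tp(vu_{\lambda+\gamma})=[v]$. In particular, a given $x\in X_\gamma$ is of the form $\tp(vu_{\lambda+\gamma})$ for all large $\lambda$.
\item[(b)] For $x\in X_\gamma$ we have $c(u_\xi\otimes x)=\sigma(\xi,\gamma)\,x\otimes u_\xi$.
\end{itemize}
\end{lem}
\textbf{Proof.} The vector $vu_{\lambda+\gamma}$ is the class of $\mathrm{id}_{V_\lambda}\circ v\in F_0(V_\lambda X)$, so (a) follows from (\ref{tri}). For (b), represent $x$ by $v\in F_\lambda(X)_\gamma$. Then $x\otimes u_\xi$ is represented by $(v\otimes1)\iota$, and $u_\xi\otimes x$ by $\sigma(\xi,\lambda)^{-1}(c_{V_\xi,V_\lambda}\otimes1)(1\otimes v)\iota$. Applying $1\otimes c_{V_\xi,X}$ to the latter gives
$$\sigma(\xi,\lambda)^{-1}c_{V_\xi,V_\lambda X}(1\otimes v)\iota=\sigma(\xi,\gamma)(v\otimes1)\iota .$$
\qed

\vspace{2mm}
A \textit{natural operator} is a family of linear maps $X\to X$, one for each object, that commutes with all morphisms. We write $\Delta(e)$ for the action of a natural operator $e$ on tensor products.

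\begin{prop}\label{U}
There are algebras $U^\pm=\bigoplus_\beta U^\pm_\beta$ of natural operators, with $U^\pm_\beta$ of degree $\pm\beta$, $U^\pm_0=\mathbb{C}$, and $\dim U^\pm_\beta\le N_\beta$. There are also perfect pairings $U^+_\beta\times U^-_\beta\to\mathbb{C}$ with the following property. Let $\{e_a\}$ and $\{f_a\}$ be dual homogeneous bases, of degrees $\pm\beta_a$, with $e_0=f_0=1$. Then
\begin{equation}\label{R}
c(x\otimes y)=\sigma(\gamma,\delta)\sum_af_ay\otimes e_ax\qquad(x\in X_\gamma,\ y\in Y_\delta),
\end{equation}
\begin{equation}\label{hopf}
\Delta(e)=\sum_{a,b}\langle e,f_af_b\rangle\,e_aK_{\beta_b}^{-1}\otimes e_b,\qquad
\Delta(f)=\sum_{a,b}\langle e_be_a,f\rangle\,f_a\otimes f_bK_{\beta_a}
\end{equation}
for $e\in U^+$ and $f\in U^-$.
\end{prop}
\textbf{Proof.} Given $x\in X_\gamma$, take $\lambda$ large and $z=vu_{\lambda+\gamma}$ with $\tp(z)=x$. Write $z=\sum_kw_k\otimes x_k$, where $\{w_k\}$ is a weight basis of $V_\lambda$, $w_0=u_\lambda$, and $x_0=x$. By naturality and Lemma \ref{top}(b), we have $c(z\otimes y)=\sigma(\lambda+\gamma,\delta)\,y\otimes z$. The hexagon axiom turns this into
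$$(1\otimes c_{X,Y})(z\otimes y)=\sigma(\lambda+\gamma,\delta)\,(c_{V_\lambda,Y}^{-1}\otimes1)(y\otimes z).$$
Apply $\tp$ to obtain
$$c(x\otimes y)=\sigma(\gamma,\delta)\sum_kg_k(y)\otimes x_k,\qquad g_k(y):=\sigma(\lambda,\delta)\tp\bigl(c_{V_\lambda,Y}^{-1}(y\otimes w_k)\bigr).$$
Here $g_0=1$. If $w_k$ has weight $\lambda-\beta$, then $g_k$ is a natural operator of degree $-\beta$, which does not depend on $x$.

Let $U^-_\beta$ be the span of the natural operators
$$y\longmapsto\sigma(\gamma,\delta)^{-1}(1\otimes\phi)\,c(x\otimes y),$$
for all $X$, $x\in X_\gamma$ and $\phi\in(X_{\gamma+\beta})^*$. Any finitely many of them lie in the span of the $g_k$ of degree $-\beta$, for a single large $\lambda$. Hence $U^-_0=\mathbb{C}$, and $\dim U^-_\beta\le N_\beta$ by (\ref{bound}). Choose a homogeneous basis $\{f_a\}$. Then (\ref{R}) defines natural operators $e_a$, which are linearly independent by the definition of $U^-$. Let $U^+$ be their span, and put $\langle e_a,f_b\rangle=\delta_{ab}$.

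By (\ref{R}), the two hexagon axioms read
\begin{align*}
\sum_af_a\otimes\Delta(e_a)&=\sum_{a,b}f_af_b\otimes e_aK_{\beta_b}^{-1}\otimes e_b,\\
\sum_a\Delta(f_a)\otimes e_a&=\sum_{a,b}f_a\otimes f_bK_{\beta_a}\otimes e_be_a .
\end{align*}
These are finite sums in each degree. By linear independence, $U^\pm$ are closed under products, and (\ref{hopf}) holds. \qed

\vspace{2mm}
For $\alpha\ne0$, call an element of $U^\pm_\alpha$ \textit{primitive} if it is orthogonal to all products of two elements of $U^\mp$ of nonzero degree. By (\ref{hopf}), this means exactly that its coproduct has the form (\ref{cop}).

\begin{lem}\label{prim}
\begin{itemize}
\item[(a)] If $e\in U^+_{\alpha'}$ and $f\in U^-_\alpha$ are primitive, then $[e,f]=\langle e,f\rangle(K_\alpha-K_\alpha^{-1})$.
\item[(b)] For all large $\nu$, the map $f\mapsto fu_\nu$ is injective on the primitive elements of $U^-_\alpha$.
\end{itemize}
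\end{lem}
\textbf{Proof.} (a) The natural operator $f$ commutes with the morphism $c$. By (\ref{R}), this says that
$$\sum_af_a\otimes[e_a,f]=\sum_a\bigl(ff_a\otimes K_\alpha e_a-f_af\otimes e_aK_\alpha^{-1}\bigr).$$
Pair the first factor with $e$. On the right, only $a=0$ contributes.

(b) Given $x\in X_\gamma$ and $\nu$ large, write $x=\tp(vu_\nu)$. Then $\tp(vfu_\nu)=\tp(fvu_\nu)=fx$, so $fu_\nu=0$ implies $fx=0$. Finitely many vectors $x$ separate the elements of $U^-_\alpha$. \qed

\subsection{Singular vectors}
A weight vector $z$ is \textit{singular} if $e_az=0$ for all $a\ne0$. For example, $vu_\nu$ is singular for every morphism $v$.

\begin{lem}\label{sing}
Let $z=\sum_kw_k\otimes x_k\in V_\lambda\otimes X$ be singular, where $\{x_k\}$ is a weight basis of $X$. If $x_l$ has minimal height among the $x_k$ with $w_k\neq0$, then $w_l$ is singular.
\end{lem}
\textbf{Proof.} By (\ref{hopf}), the coefficient of $x_l$ in $\Delta(e_a)z$ is $e_aw_l$. \qed

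\vspace{2mm}
The next lemma isolates the dependence of the double braiding on $\lambda$.

\begin{lem}\label{mono}
For objects $X,Y$ there is a weight-preserving operator $A$ on $X\otimes Y$, independent of $\lambda$, such that
$$\tp\bigl((c^2\otimes1)z\bigr)=(K_\lambda^2\otimes1)\,A\,\tp(z)$$
for all $\lambda\in P^+$ and all singular $z\in V_\lambda\otimes X\otimes Y$. For $Y=V_0$, we denote this operator on $X$ by $\Omega$.
\end{lem}
\textbf{Proof.} Put $z_a:=\sigma(\lambda,\beta_a)(u_\lambda^*e_a\otimes1\otimes1)z\in X\otimes Y$, so that $z_0=\tp(z)$. For $d\ne0$, the equation $\tp(e_dz)=0$ and (\ref{hopf}) give
$$z_d=-\sum_a\sum_{b\ne0}\langle e_d,f_af_b\rangle\,\sigma(\beta_a,\beta_b)\,e_bz_a .$$
By induction on $\hgt\beta_d$, we get $z_d=e_d'z_0$, with $e'_d\in U^+_{\beta_d}$ independent of $\lambda$.

Next, let $w\in V_\lambda$ have weight $\lambda-\beta$, and let $x\in X_\gamma$. Applying (\ref{R}) twice, we find
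\begin{align*}
\tp\bigl(c^2(w\otimes x)\bigr)&=\sigma(\lambda-\beta,\gamma)\,\sigma(\lambda,\gamma-\beta)\sum_{\beta_a=\beta}u_\lambda^*(e_aw)\,f_ax\\
&=\sigma(\lambda,\beta)\sum_{\beta_a=\beta}u_\lambda^*(e_aw)\,K_\lambda^2f_aK_\beta^{-1}x .
\end{align*}
So we can take $A=\sum_a(f_aK_{\beta_a}^{-1}\otimes1)\Delta(e'_a)$. \qed

\section{Unitary Cartan categories}
In this section, $\C$ satisfies the hypotheses of Theorem \ref{thm1}. Thus $\sigma=q^{(\ ,\ )}$, $\pi=\iota^*$, and $\sigma(\zeta,\beta)=q^{\hgt\beta}$.

\subsection{Stabilization of the direct limit}
\begin{lem}\label{large}
Let $\lambda_0\in P^+$ and $t>0$. For $n\gg0$, the space $V_{\lambda_0+n\zeta}$ has no nonzero singular vector of weight $\lambda_0+n\zeta-\beta$ with $0<\hgt\beta\le t$.
\end{lem}
\textbf{Proof.} By (C2), only finitely many $\beta$ matter, and we use induction on their height. Let $\lambda=\lambda_0+n\zeta$, and let $w\in V_{\lambda+\zeta}$ be nonzero and singular of weight $\lambda+\zeta-\beta$. Then $z=\iota w\in V_\lambda\otimes V_\zeta$ is singular, and $c^2z=\sigma(\lambda,\zeta)^2z$. By Lemma \ref{mono}, the vector $y=\tp(z)\in(V_\zeta)_{\zeta-\beta}$ satisfies
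$$\Omega y=\sigma(\lambda,\beta)^2y.$$
The operator $\Omega$ has finitely many eigenvalues on this space, whereas $\sigma(\lambda,\beta)\to\infty$ as $n\to\infty$. Hence $y=0$ for $n\gg0$.

Lemma \ref{sing} and the induction hypothesis now force $z=w'\otimes u_\zeta$, with $w'$ singular of weight $\lambda-\beta$. Then $c^2z=\sigma(\lambda-\beta,\zeta)^2z$ by (\ref{R}). This contradicts $\sigma(\zeta,\beta)>1$. \qed

\begin{cor}\label{bij}
Fix $X$ and $\gamma$. If $\lambda_0$ is large and then $n\gg0$, the map $F_{\lambda_0+n\zeta}(X)_\gamma\to F(X)_\gamma$ is bijective.
\end{cor}
\textbf{Proof.} Put $\lambda=\lambda_0+n\zeta$. The map is surjective for large $\lambda_0$, since $F(X)_\gamma$ is finite-dimensional. If $v\neq0$ and $[v]=0$, then $vu_{\lambda+\gamma}$ is a nonzero singular vector with $\tp(vu_{\lambda+\gamma})=0$. Lemma \ref{sing} gives a singular vector of $V_\lambda$ below the top, at a depth bounded in terms of $X$ and $\gamma$. By Lemma \ref{large}, this is impossible for $n\gg0$. \qed

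\subsection{Unitarity of the fiber functor}
Each $F_\lambda(X)_\gamma$ is a Hilbert space, with $\|v\|^2=v^*v$, and the maps $T_\xi$ are contractions. So we can define
$$\|[v]\|:=\lim_\xi\|T_\xi v\|=\inf_\xi\|T_\xi v\|.$$
This gives a positive semidefinite Hermitian form $(\ |\ )$ on $F(X)$, with distinct weight spaces orthogonal. We have $\|u_\lambda\|=1$, and $F(\phi^*)$ is adjoint to $F(\phi)$ for every morphism $\phi$.

\begin{prop}\label{unit}
The form on $F(XY)=F(X)\otimes F(Y)$ is the tensor product of the forms on the factors. All these forms are positive definite.
\end{prop}
\textbf{Proof.} Fix a weight $\epsilon$, and let $\gamma,\gamma'$ run over the finite set of weights attached to (\ref{dec}). Take a cofinal sequence $\mu_n$ in $P^+$, and put $\lambda_n=\mu_n+m_n\zeta$. By Corollary \ref{bij}, we can discard finitely many terms and choose the $m_n$ so large that the following hold.
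\begin{itemize}
\item[(i)] The spaces $F_{\lambda_n}(XY)_\epsilon$, $F_{\lambda_n}(X)_\gamma$ and $F_{\lambda_n+\gamma}(Y)_{\epsilon-\gamma}$ map bijectively to their limits.
\item[(ii)] $\sigma(\lambda_n,\gamma'-\gamma)\to0$ whenever $\hgt\gamma'<\hgt\gamma$.
\end{itemize}
Use (i) to transport the inner products to the limit spaces. By cofinality, the transported inner products converge to the forms $(\ |\ )$.

Define an operator $J_n$ on $(X\otimes Y)_\epsilon$ by $J_n([x]\otimes[y])=[x\circ y]$, where $x\in F_{\lambda_n}(X)_\gamma$ and $y\in F_{\lambda_n+\gamma}(Y)_{\epsilon-\gamma}$. The isomorphism (\ref{dec}) is unitary. So $J_n$ carries the tensor product of the $n$th inner products to the $n$th inner product of $XY$. For the first assertion, it is therefore enough to prove that $J_n\to1$.

We have $(c^2\otimes1)(x\circ y)=(c^2x)\circ y$. By Lemmas \ref{top}(a) and \ref{mono}, this identity becomes
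\begin{equation}\label{abrr}
(K_{\lambda_n}^2\otimes1)\,A\,J_n=J_n\,(K_{\lambda_n}^2\Omega\otimes1).
\end{equation}
The operator $\Omega$ is invertible on $X_\gamma$, because $K_{\lambda_n}^2\Omega$ corresponds to the action of $c^2$ on $F_{\lambda_n}(X)_\gamma$. Write operators in block form according to the weight of the first factor. By (\ref{tri}), the block $(J_n-1)_{\gamma'\gamma}$ vanishes unless $\hgt\gamma'<\hgt\gamma$. In that case, (\ref{abrr}) gives
$$(J_n)_{\gamma'\gamma}=\sigma(\lambda_n,\gamma'-\gamma)^2\,(AJ_n)_{\gamma'\gamma}\,(\Omega^{-1}\otimes1).$$
By (ii), in any fixed norm we get $\|J_n-1\|\le\varepsilon_n\|J_n\|$ with $\varepsilon_n\to0$. Hence $J_n\to1$.

For positivity, let $r_\beta(\lambda)$ be the dimension of the radical of the form on $(V_\lambda)_{\lambda-\beta}$. Suppose that some function $r_\beta$ is nonzero, and choose such a $\beta$ of minimal height. We compute the radical of $V_\lambda\otimes V_\mu$ in weight $\lambda+\mu-\beta$ in two ways. By the first assertion, it has dimension $r_\beta(\lambda)+r_\beta(\mu)$. By the orthogonal decomposition into simple objects, it has dimension $r_\beta(\lambda+\mu)$. So $r_\beta$ is additive. It is also bounded by (\ref{bound}), and hence zero, a contradiction. \qed

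\subsection{Construction of the simple roots}
\begin{prop}\label{gen}
The algebras $U^\pm$ are generated by primitive elements $e_i\in U^+_{\alpha_i}$ and $f_i\in U^-_{\alpha_i}$, $i\in I$, such that $\langle e_i,f_j\rangle=\delta_{ij}$ and $f_i=e_i^*K_{\alpha_i}$. They satisfy $(\ref{rel})$ and $(\ref{cop})$.
\end{prop}
\textbf{Proof.} By Proposition \ref{unit} and (\ref{R}), the identity $c_{X,Y}^*=c_{Y,X}$ reads
$$\sum_{\beta_a=\beta}f_a\otimes e_a=\sum_{\beta_a=\beta}e_a^*K_\beta\otimes K_\beta^{-1}f_a^* .$$
Hence $e\mapsto e^\dagger:=e^*K_\beta$ is a conjugate-linear bijection $U^+_\beta\to U^-_\beta$. Since $\Delta(e^*)=\Delta(e)^*$, it matches the primitive elements on the two sides.

Let $e\in U^+_\beta$ be nonzero and primitive. By Lemma \ref{prim}(b), there is $\nu\in P^+$ with $e^*u_\nu\ne0$ and $(\nu,\beta)>0$. By Lemma \ref{prim}(a),
$$0<\|e^*u_\nu\|^2=\langle e,e^\dagger\rangle\bigl(1-\sigma(\nu,\beta)^{-2}\bigr).$$
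So $\langle e,e'^\dagger\rangle$ is a positive definite Hermitian form on the primitive elements. In particular, the primitive subspaces of $U^+_\beta$ and $U^-_\beta$ are perfectly paired. The annihilator of either one is the span of the products of elements of lower degree. Therefore $U^\pm_\beta$ is the direct sum of its primitive subspace and that span.

Let $\{e_i\}$ be the union of orthonormal bases of all the primitive subspaces, and put $f_i=e_i^\dagger$. These elements generate $U^\pm$ by induction on height. The relations follow from Lemma \ref{prim}(a). \qed

\begin{prop}\label{roots}
The $\alpha_i$ are the simple roots of a generalized Kac--Moody algebra. The weight of every nonzero singular vector is dominant integral.
\end{prop}
\textbf{Proof.} The $\alpha_i$ have positive height, and finitely many lie below each height, by (C1), (C2) and Proposition \ref{U}. Multiply the inner product on each $X_\gamma$ by $q^{(\gamma,\gamma)/2}$. For the new inner product, $f_i$ is adjoint to a positive constant times $e_i$. Put $\{\gamma\}_i:=q^{(\gamma,\alpha_i)}-q^{-(\gamma,\alpha_i)}$.

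Let $x\ne0$ have weight $\gamma$, with $e_ix=0$. Then
$$e_if_i^nx=b_nf_i^{n-1}x,\qquad b_n:=\sum_{k=0}^{n-1}\{\gamma-k\alpha_i\}_i .$$
The number $b_n$ has the sign of $(\gamma,\alpha_i)-\frac{n-1}{2}(\alpha_i,\alpha_i)$. Moreover, $\|f_i^nx\|^2$ is a positive multiple of $b_n\|f_i^{n-1}x\|^2$. Taking $n=1$ gives $(\gamma,\alpha_i)\ge0$. If $(\alpha_i,\alpha_i)>0$, then $b_n<0$ for large $n$, so there is a least $n$ with $f_i^nx=0$. For this $n$ we have $b_n=0$, that is, $2(\gamma,\alpha_i)/(\alpha_i,\alpha_i)=n-1$. This proves the second assertion.

Let $i\neq j$. The vector $f_ju_\zeta$ is nonzero, because $(\zeta,\alpha_j)>0$, and it is killed by $e_i$. Applying the last paragraph to $u_\zeta$ and to $f_ju_\zeta$, we see that $2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)\in\mathbb{Z}$ whenever $(\alpha_i,\alpha_i)>0$. Finally, $\|[f_i,f_j]u_\zeta\|^2$ is a positive multiple of
$$\{\zeta\}_j\bigl(\{\zeta-\alpha_j\}_i-\{\zeta\}_i\bigr)+\{\zeta\}_i\bigl(\{\zeta-\alpha_i\}_j-\{\zeta\}_j\bigr).$$
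This would be negative if $(\alpha_i,\alpha_j)>0$. \qed

\section{Proofs of main results}
\subsection{Proof of Theorem \ref{thm1}}
Let $\mathfrak{g}$ be the algebra given by Proposition \ref{roots}. By Proposition \ref{gen}, each $F(X)$ carries operators satisfying (\ref{rel}) and (\ref{cop}), and these commute with morphisms. The orthogonal complement of a submodule is a submodule. Hence $F(X)$ is a direct sum of irreducible highest weight modules, whose highest weights are dominant integral by Proposition \ref{roots}. In particular, every $\lambda\in P^+$ is dominant integral, and $F(V_\lambda)=V(\lambda)\oplus X_\lambda$.

The functor $F$ is faithful, monoidal and unitary by Propositions \ref{fiber} and \ref{unit}. By (\ref{hopf}), the pairing of $U^+$ and $U^-$ pulls back to the Drinfeld pairing of the free algebras on the $e_i$ and the $f_i$. Since it is perfect, $U^\pm$ are the quotients of these free algebras by the radicals. So (\ref{R}) is the usual $R$-matrix, and $F$ is braided. The highest weight vectors of $X_\lambda$ are singular, so assertion (1) follows from Lemma \ref{large}.

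We turn to (2). Suppose that $\C$ has no zero divisors. Let $w\in V_\mu$ be a nonzero singular vector of weight $\mu-\beta$, with $\beta\ne0$. By (\ref{R}), the double braiding acts on $w\otimes u_\zeta$ by $\sigma(\mu-\beta,\zeta)^2$. This differs from its eigenvalue on the Cartan component, so $\pi(w\otimes u_\zeta)=0$.

On the other hand, write $w=[v]$ with $v\in F_\lambda(V_\mu)$. Then $\pi(w\otimes u_\zeta)=[v']$, where $v'=(1\otimes\pi)(v\otimes1)\iota$. By the hexagon axiom and Lemma \ref{mate}, the morphism $cv'$ is a nonzero scalar times $T_\zeta(cv)$. The absence of zero divisors says that all maps $T_\xi$ are injective. Hence $v'\ne0$, and then $[v']\neq0$, a contradiction.

Therefore $F(V_\mu)=V(\mu)$ for all $\mu$. These modules are irreducible and pairwise non-isomorphic, so $F$ is an equivalence onto $\mathcal{O}_q(P^+)$.

Conversely, suppose that $T_\xi v=0$ for some nonzero $v\in F_\lambda(V_\mu)$. By Lemmas \ref{top}(a) and \ref{sing}, the space $V_\lambda$ has a singular vector below the top. Thus $X_\lambda\ne0$. \qed

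\begin{cor}\label{crystal}
In Theorem \ref{thm1}, suppose that $\C$ has no zero divisors, that the form on $P$ is integral and even, and that $q$ is transcendental. Then the modules $F(V_\lambda)$ are specializations of modules with crystal and global bases, and the multiplicities of $\C$ are given by the path rule of $[\mathbf{I2},\ \mathrm{Theorem}\ 1]$.
\end{cor}
\textbf{Proof.} Put $d_i=(\alpha_i,\alpha_i)/2$ if this number is positive, and $d_i=1$ otherwise. Then $a_{ij}=(\alpha_i,\alpha_j)/d_i$ is an even symmetrizable Borcherds--Cartan matrix. Take a datum for it with linearly independent simple roots, as in [\textbf{JKK}], and a weight $\hat\lambda$ with $\hat\lambda(h_i)=(\lambda,\alpha_i)/d_i$. The module $V(\lambda)$ is obtained from $V(\hat\lambda)$ by specializing the indeterminate to $q$ and coarsening the grading. Now apply [\textbf{JKK}] and [\textbf{I2}]. \qed

\begin{rem}
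\upshape The summands $X_\lambda$ can occur. Take one simple root $\alpha$ with $(\alpha,\alpha)=0$, a weight $\Lambda$ with $(\Lambda,\alpha)=1$, and $P=\mathbb{Z}\Lambda\oplus\mathbb{Z}\alpha$. Let $P^+$ consist of $0$ and the weights $\lambda$ of level $(\lambda,\alpha)\ge1$. In $\mathcal{O}_q(P^+)$, replace each $V(\lambda)$ of level one by $V(\lambda)\oplus V(\lambda-\alpha)$, and keep only the scalar morphisms among these objects. No object of level one occurs in a product of two objects of positive level. So we obtain a unitary Cartan category, and it has zero divisors.
\end{rem}

\begin{rem}
\upshape Conversely, $\mathcal{O}_q(P^+)$ is a unitary Cartan category without zero divisors as soon as the contravariant forms on the $V(\lambda)$ are positive definite. For a symmetrizable Kac--Moody algebra this holds for all $q>1$, by continuity: the ranks of the forms are constant by [\textbf{T}], and the forms are positive at $q=1$ by [\textbf{Kac}, Theorem 11.7]. For imaginary simple roots at real values of $q$, compare [\textbf{SV}]. We do not use this converse.
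\end{rem}

\subsection{Proof of Theorem \ref{thm2}}
We no longer assume unitarity. The results of Section 3 remain available.

\begin{lem}\label{rank1}
Let $\C$ be a Cartan category satisfying $(\mathrm{C3})$, and let $i\in I$. There is $Q_i\in\mathbb{C}^\times$ such that $\sigma(\lambda,\alpha_i)^2=Q_i^{\lambda(h_i)}$ for all $\lambda\in P$. If $Q_i\ne1$, then $\dim U^\pm_{\alpha_i}=1$ and $Q_i$ is not a root of unity.
\end{lem}
\textbf{Proof.} Put $m(\lambda)=\dim(V_\lambda)_{\lambda-\alpha_i}$. By (\ref{bound}), we have $m(\lambda)\le1$, and $m(\lambda)=0$ if $\lambda(h_i)=0$. If $\lambda(h_i)>0$, the decomposition of $V_\lambda V_\lambda$ gives $2m(\lambda)=m(2\lambda)+1$, so $m(\lambda)=1$.

Suppose that $U^\pm_{\alpha_i}=0$, and let $\lambda(h_i)>0$. Then $c^2$ acts on $(V_\lambda V_\lambda)_{2\lambda-\alpha_i}$ by $\sigma(\lambda,\lambda-\alpha_i)^2$. This space meets the Cartan component, so $\sigma(\lambda,\alpha_i)^2=1$. Such weights $\lambda$ generate $P$, and the assertion holds with $Q_i=1$.

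Otherwise, $U^\pm_{\alpha_i}$ are spanned by dual elements $e_i,f_i$. These are primitive, since $\alpha_i$ is indecomposable in $Q^+$. By Lemma \ref{prim}(a),
\begin{equation}\label{ef}
e_if_iu_\lambda=\bigl(\sigma(\lambda,\alpha_i)-\sigma(\lambda,\alpha_i)^{-1}\bigr)u_\lambda .
\end{equation}
Thus $\sigma(\lambda,\alpha_i)^2=1$ for dominant $\lambda$ with $\lambda(h_i)=0$. The formula follows, with $Q_i=\sigma(\Lambda_i,\alpha_i)^2$, where $\Lambda_i$ is the fundamental weight.

Let $Q_i\ne1$. By (\ref{ef}), both the vector $f_iu_{\Lambda_i}$ and the linear form $u_{\Lambda_i}^*e_i$ are nonzero. Let $\lambda=n\Lambda_i$, with $n\ge1$. By (\ref{cop}), the image of $f_iu_\lambda$ in $V_{\Lambda_i}^{\otimes n}$ under the Cartan embedding is nonzero. Likewise, the pullback of $u_\lambda^*e_i$ under the Cartan projection is nonzero. As $m(\lambda)=1$, we get $e_if_iu_\lambda\ne0$. Hence $Q_i^n\ne1$ by (\ref{ef}). \qed

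\vspace{2mm}
\noindent\textbf{Proof of Theorem \ref{thm2}.} Normalize the Cartan embeddings with the given $\sigma$, as in Lemma \ref{norm}. Then $Q_i=q^{2d_i}\ne1$. Lemmas \ref{rank1} and \ref{prim}(a) provide natural operators $e_i,f_i$ satisfying (\ref{rel}) and (\ref{cop}). So $F(V_\mu)$ has $V(\mu)$ as a subquotient.

The multiplicity $N_\beta(\lambda,\mu)$ is at most the multiplicity of the weight $\mu-\beta$ in the irreducible $\mathfrak{g}$-module of highest weight $\mu$. By \S 2.1, the latter equals $\dim V(\mu)_{\mu-\beta}$. Therefore (\ref{bound}) forces $F(V_\mu)=V(\mu)$, and $F$ is a monoidal equivalence onto $\mathcal{O}_q(P^+)$.

It remains to identify the braiding. For large $\mu$ we have $\dim V(\mu)_{\mu-\beta}=\dim U(\mathfrak{n}^+)_\beta\ge N_\beta$. The monomials in the $f_i$ map $u_\mu$ onto this weight space, and the monomials in the $e_i$ separate its vectors. Since $\dim U^\pm_\beta\le N_\beta$, the $e_i$ and $f_i$ generate $U^\pm$. As in \S 5.1, it follows that (\ref{R}) is the usual $R$-matrix. \qed

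\subsection{Proof of Theorem \ref{thm3}}
Since $\sigma$ is symmetric, Lemma \ref{rank1} gives
$$Q_i^{a_{ij}}=\sigma(\alpha_i,\alpha_j)^2=Q_j^{a_{ji}}.$$
Suppose that some $Q_k\ne1$. Then $Q_k$ has nonzero image in the $\mathbb{Q}$-vector space $\mathbb{C}^\times\otimes\mathbb{Q}$. The matrix is indecomposable, so the image of each $Q_i$ is $d_i$ times that of $Q_k$, for some positive rational $d_i$. Then $d_ia_{ij}=d_ja_{ji}$, contrary to the hypothesis. Hence $\sigma(\lambda,\beta)^2=1$ for all $\lambda\in P$ and $\beta\in Q^+$.

By (\ref{R}), it now suffices to show that $U^\pm_\beta=0$ for $\beta\ne0$. Suppose not, and take a counterexample $\beta$ of minimal height. All elements of $U^\pm_\beta$ are then primitive, and $[e,f]=0$ for $e\in U^+_\beta$ and $f\in U^-_\beta$ by Lemma \ref{prim}(a). In what follows, $a$ runs over the indices with $\beta_a=\beta$.

Take $\lambda$ large, and put $u=u_\lambda$. By Lemma \ref{prim}(b), the vectors $f_au$ are linearly independent. For $w\in(V_{2\lambda})_{2\lambda-\beta}$, write
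$$\iota w=w_1\otimes u+u\otimes w_2+w_3,$$
where both factors of each term of $w_3$ lie below the top. By (\ref{R}),
$$\sigma(\lambda,\lambda)^{-2}c^2\iota w=\iota w+\sum_ae_aw_1\otimes f_au+\sum_af_au\otimes e_aw_2 .$$
The left side equals $\iota w$. Hence $e_aw_1=e_aw_2=0$, and therefore $e_aw=0$. So $u_{2\lambda}^*e_a=0$ for all large $\lambda$.

Finally, write a given weight vector $x\in X$ as $\tp(z)$, with $z\in V_{2\lambda}\otimes X$ singular and $\lambda$ large. Then
$$0=\tp(e_az)=\sigma(2\lambda,\beta)^{-1}e_ax.$$
Thus $e_a=0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm4}}
Let $\mathsf{t}$ be the Casimir tensor for the invariant form with $(\lambda,\alpha_i)=d_i\lambda(h_i)$. The Drinfeld category consists of the direct sums of integrable highest weight $\mathfrak{g}$-modules, with the ordinary tensor product. Its braiding is the flip composed with $e^{\pi\sqrt{-1}\hbar\mathsf{t}}$, and its associator is the Knizhnik--Zamolodchikov associator of $\hbar\mathsf{t}_{12}$ and $\hbar\mathsf{t}_{23}$ (see [\textbf{Dr}, \textbf{EK}]).

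On each weight space of a triple product of irreducible modules, the eigenvalues of $\mathsf{t}_{12}$ differ by rational numbers, and so do those of $\mathsf{t}_{23}$. Hence the associator is defined and holomorphic in $\hbar$ outside a closed discrete set of nonzero rational numbers. The pentagon and hexagon identities extend to such $\hbar$ from the formal case by analytic continuation.

We obtain a Cartan category with the multiplicities of $\mathfrak{g}$ and with $\mathsf{q}(\lambda)=e^{\pi\sqrt{-1}\hbar(\lambda,\lambda)}$. For $\hbar\notin\mathbb{Q}$, the number $q$ is not a root of unity. So Theorem \ref{thm2} applies, with $\sigma(\lambda,\mu)=e^{\pi\sqrt{-1}\hbar(\lambda,\mu)}$. \qed

\end{document}
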